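\documentclass[11pt,reqno]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\vd}{\mathrm{d}}
\newcommand{\Var}{\mathop{\mathrm{Var}}\nolimits}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{An elementary comparison of sequential estimation problems
for the drift of a Wiener process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The drift of a Wiener process is to be estimated under quadratic loss, from
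observations that are paid for at a constant rate. Ekstr\"om, Karatzas and
Vaicenavicius showed that the net gain from observing increases with the
posterior variance function, and deduced that the continuation region contracts
in time for every prior. We give a short, self-contained proof of both results.
One posterior mean process is slowed down until it has the law of the other, by
means of a single clock that solves an ordinary differential equation with
locally Lipschitz right-hand side. The theory of volatility times is not needed,
nor is the existence of optimal stopping rules.
\end{abstract}

\section{Introduction}

Picture two statisticians, each watching a noisy signal in order to learn an
unknown quantity, and each paying the same price per unit of time. Suppose that
the first is the more uncertain of the two whenever their estimates agree. Does
she have more to gain from observing? Greater uncertainty makes her estimate
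move faster, so by replaying it in slow motion she should be able to imitate
her colleague, and to reach his conclusions before he does. This note turns
that picture into a proof.

The model is that of Ekstr\"om, Karatzas and Vaicenavicius \cite{EKV}. One
observes
\[
Y(t)=Xt+W(t),\qquad 0\le t<\infty,
\]
where $W$ is a standard Wiener process and $X$ is an independent random variable
with law $\mu$. As in \cite{EKV}, a \emph{prior} is a probability measure $\mu$
on $\R$, other than a point mass, such that
\begin{equation}\label{int}
\int_\R e^{au^2}\mu(\vd u)<\infty\qquad\text{for some }a>0 .
\end{equation}
All filtrations are completed and made right-continuous. With
$\widehat X(t):=\E[X\,|\,\F^Y(t)]$ and a constant $c>0$, the aim is to minimize
\begin{equation}\label{cost}
\E\big[(X-\widehat X(\tau))^2+c\tau\big]
\end{equation}
over the finite stopping times $\tau$ of the filtration $\{\F^Y(t)\}$ of $Y$.

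The main theorem of \cite{EKV}, Theorem 5.1 there, answers the above question in
the affirmative. Its proof relies on the construction of volatility times by
Janson and Tysk \cite{JT}, on their comparison lemma for such times, and on the
existence of an optimal stopping time. We keep the idea of changing time, but
dispense with all three. Beyond textbook stochastic calculus and filtering, our
only tool is the Picard--Lindel\"of theorem.

\medskip
\noindent{\bf Preview:}
Section~\ref{sec2} introduces the posterior variance function, reads its decay
in time off an identity, and recalls the dynamics of $\widehat X$.
Section~\ref{sec3} defines the value function. In Section~\ref{sec4} we prove
the comparison theorem, deduce the contraction of the continuation region, and
compute the clock for Gaussian priors.

\section{Preliminaries on the posterior mean and variance}
\label{sec2}

\subsection{The variance function}

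By \eqref{int}, the function $F(t,y):=\int_\R e^{uy-u^2t/2}\mu(\vd u)$ is finite
and smooth on $(-2a,\infty)\times\R$. For $t\ge0$, the probability measure
\[
\mu_{t,y}(\vd u):=p_{t,y}(u)\,\mu(\vd u),\qquad
p_{t,y}(u):=\frac{e^{uy-u^2t/2}}{F(t,y)},
\]
has mean $G:=\partial_y\log F$ and variance $\partial_yG>0$. Let $\I$ be the
interior of the convex hull of the support of $\mu$. Then $G(t,\cdot)$ is an
increasing bijection of $\R$ onto $\I$: for $x\in\I$, the difference $G(t,y)-x$
has the sign of $\int(u-x)e^{(u-x)y-u^2t/2}\mu(\vd u)$, which tends to
$\pm\infty$ as $y\to\pm\infty$. We may thus define the \emph{variance function}
$\Psi$ of $\mu$ by
\[
\Psi\big(t,G(t,y)\big):=\partial_yG(t,y),\qquad\text{and}\qquad
\Psi(t,x):=0\ \text{ for }x\notin\I .
\]
It is positive on $[0,\infty)\times\I$, and smooth there by the inverse function
theorem. Each $\mu_{t,y}$ is again a prior, and its variance function is
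$\Psi(t+\cdot\,,\cdot)$.

The next result is due to Ekstr\"om and Vaicenavicius
\cite[Proposition 3.6]{EV}, who differentiate along the level curves of $G$ and
apply an inequality between the first four moments. We evaluate instead the
symmetric divergence of two posteriors, a computation familiar from exponential
families \cite{K}.

\begin{proposition}\label{decay}
For every $x\in\R$, the function $t\mapsto\Psi(t,x)$ is non-increasing.
\end{proposition}

\begin{proof}
Let $x\in\I$ and $0\le t_1<t_2$. Choose $y_i$ with $G(t_i,y_i)=x$, and write
$p_i:=p_{t_i,y_i}$. Then $\log(p_1/p_2)$ is the sum of
$\frac12(t_2-t_1)(u-x)^2$ and an affine function of $u$. The measures $p_1\mu$
and $p_2\mu$ have the same mass and the same mean $x$, so
\[
\frac{t_2-t_1}{2}\,\big(\Psi(t_1,x)-\Psi(t_2,x)\big)
=\int_\R(p_1-p_2)(\log p_1-\log p_2)\ud\mu\ \ge\ 0. \qedhere
\]
\end{proof}

\subsection{Dynamics of the posterior mean}

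We recall two facts from filtering \cite[Propositions 3.16 and 2.30]{BC}: the
conditional law of $X$ given $\F^Y(s)$ is $\mu_{s,Y(s)}$, and
$\widehat W:=Y-\int_0^\cdot\widehat X(s)\ud s$ is a Wiener process in the
filtration of $Y$. Since $\widehat X(s)=G(s,Y(s))$ is a martingale, the drift in
its It\^o expansion vanishes, which leaves
$\vd\widehat X(s)=\Psi(s,\widehat X(s))\ud\widehat W(s)$.

Given $(t,x)\in[0,\infty)\times\I$, let $Z^{t,x}$ be the posterior mean process
for the prior $\mu_{t,y}$, where $G(t,y)=x$. This martingale is bounded in
$L^2$, never leaves $\I$, and solves
\begin{equation}\label{sde}
\vd Z(s)=\Psi\big(t+s,Z(s)\big)\ud B(s),\qquad Z(0)=x,
\end{equation}
for a Wiener process $B$. We use the standard uniqueness for this equation in
the following form.

\begin{lemma}\label{law}
Let $x\in\I$. Every continuous martingale $Z$ with
\begin{equation}\label{qv}
Z(0)=x,\qquad
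\langle Z\rangle(r)=\int_0^r\Psi^2\big(t+s,Z(s)\big)\ud s,\quad 0\le r<\infty,
\end{equation}
has the law of $Z^{t,x}$. It solves \eqref{sde} for a Wiener process $B$ that
generates the same filtration as $Z$.
\end{lemma}

\begin{proof}
A continuous martingale with quadratic variation $\int\sigma^2\ud s$ is, up to
its initial value, an integral $\int\sigma\ud B$ on an extension of the
probability space \cite[Theorem 3.4.2]{KS}. Hence $Z$ solves \eqref{sde}. As
$\Psi$ is locally Lipschitz on $[0,\infty)\times\I$, It\^o's existence and
uniqueness theorem (\cite[Section 5.2]{KS}, localized to compact subintervals
of $\I$) shows that, until it leaves $\I$, a solution is a non-anticipative
functional of $B$, the same on every probability space. The solution $Z^{t,x}$
never leaves $\I$; so neither does $Z$, and the two laws agree. Finally,
$B=\int_0^\cdot\vd Z(s)/\Psi(t+s,Z(s))$ is adapted to $Z$.
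\end{proof}

\section{The stopping problem}
\label{sec3}

By orthogonality, the cost \eqref{cost} equals
$\Var(X)+\E[c\tau-\langle\widehat X\rangle(\tau)]$. This leads to the value
function of \cite{EKV}, namely
\begin{equation}\label{v}
v(t,x):=\inf_\tau\,\E\Big[\int_0^\tau\Big(c-\Psi^2\big(t+s,Z(s)\big)\Big)\ud s\Big]
=\inf_\tau\,\E\big[c\tau-\langle Z\rangle(\tau)\big].
\end{equation}
Here $Z=Z^{t,x}$, and $\tau$ ranges over the finite stopping times of $Z$ or,
equivalently, of its driving Wiener process. The expectations are well defined
because $Z$ is bounded in $L^2$, and the choice $\tau=0$ gives $v\le0$. The
infimum depends only on the law of $Z$. Thus, by Lemma~\ref{law}, \emph{any
continuous martingale that satisfies \eqref{qv} may be used in \eqref{v}}.

For $x\notin\I$ we take $Z\equiv x$, so that $v(t,x)=0$. The continuation and
stopping regions at time $t$ are, respectively,
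\[
\mathcal C_t:=\{x\in\I:v(t,x)<0\},\qquad
\mathcal D_t:=\{x\in\I:v(t,x)=0\}.
\]

\section{Comparison and monotonicity}
\label{sec4}

Changes of time were used to compare diffusions by Hajek \cite{Ha} and Hobson
\cite{Ho}, and to compare stopping problems by Ekstr\"om \cite{E}. In
\cite{EKV}, two posterior means are written as time-changes of one Brownian
motion $B$, with clocks that solve $\tau_i'(t)=\Psi_i^2(t,B(\tau_i(t)))$. The
unknown sits there inside a Brownian path, so the right-hand side is not
Lipschitz, and the results of \cite{JT} are called upon to obtain adapted
solutions and to order them.

We pass directly from one diffusion to the other, and solve for the inverse of
the time-change. The unknown then enters only through the temporal argument of
$\Psi_2$, where the dependence is smooth, and the hypothesis becomes a lower
bound on the speed of the clock. Solving for the inverse is a known device: see
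\cite{Ho}, and \cite[Section 3.1]{DGPR} for general Markov processes.

\begin{theorem}[{\cite[Theorem 5.1]{EKV}}]\label{main}
Let $\mu_1,\mu_2$ be priors whose variance functions satisfy $\Psi_1\ge\Psi_2$
on $[0,\infty)\times\R$. Then $v_1\le v_2$ on $[0,\infty)\times\R$.
\end{theorem}

\begin{proof}
Replacing $\mu_i$ by $(\mu_i)_{t,0}$, we may take $t=0$. If $x\notin\I_2$, then
$v_1(0,x)\le0=v_2(0,x)$. So let $x\in\I_2$, and note that $\I_2\subseteq\I_1$.
Let $Z_1$ be the process $Z^{0,x}$ for the first prior, $\{\F(s)\}$ its
filtration, and $\eta\le\infty$ its exit time from $\I_2$.

\smallskip
\emph{The clock.} For each path of $Z_1$, consider the ordinary differential
equation
\begin{equation}\label{ode}
A'(s)=\frac{\Psi_1^2\big(s,Z_1(s)\big)}{\Psi_2^2\big(A(s)\vee s,\,Z_1(s)\big)},
\qquad A(0)=0 .
\end{equation}
For $(s,A)\in[0,\eta)\times\R$, the right-hand side is positive, continuous, and
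locally Lipschitz in $A$. By the Picard--Lindel\"of theorem
\cite[Chapter 2]{T}, there is a unique maximal solution, defined on an interval
$[0,\zeta)$ with $\zeta\le\eta$, and $R:=A(\zeta-)$ is infinite unless
$\zeta=\eta$. Since $\Psi_1\ge\Psi_2$, we have $A'(s)\ge1$ wherever $A(s)\le s$.
Therefore $A(s)\ge s$ throughout, and ``$\vee\,s$'' can be erased from
\eqref{ode}.

Put $A:=\infty$ on $[\zeta,\infty)$, and $T(r):=\inf\{s\ge0:A(s)\ge r\}$. Thus
$T$ is the inverse of $A$ on $[0,R)$ and equals $\zeta$ on $[R,\infty)$. It is
continuous and non-decreasing, with
\begin{equation}\label{slow}
T(r)\le r,\qquad 0\le r<\infty .
\end{equation}
Each $T(r)$ is a stopping time. Indeed, solutions of \eqref{ode} depend
continuously on the right-hand side, so $\{T(r)>s\}=\{A(s)<r\}$ is the event
that $Z_1|_{[0,s]}$ lies in a certain open subset of $C[0,s]$.

\smallskip
\emph{The slowed process.} Let $Z_2(r):=Z_1(T(r))$. Optional sampling of $Z_1$
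and $Z_1^2-\langle Z_1\rangle$ at the bounded times $T(r)$ shows that $Z_2$ is a
continuous $\{\F(T(r))\}$-martingale, with
$\langle Z_2\rangle(r)=\langle Z_1\rangle(T(r))$. For $r<R$, equation
\eqref{ode} and the substitution $\theta=A(s)$ give
\[
\langle Z_2\rangle(r)=\int_0^{T(r)}\Psi_2^2\big(A(s),Z_1(s)\big)A'(s)\ud s
=\int_0^r\Psi_2^2\big(\theta,Z_2(\theta)\big)\ud\theta .
\]
If $R<\infty$, then $\eta=\zeta\le R$, and from time $R$ onwards $Z_2$ rests at
the point $Z_1(\eta)\notin\I_2$, where $\Psi_2$ vanishes. The two outer
expressions, which agree at $R$ by continuity, are then constant on
$[R,\infty)$. In either case $Z_2$ satisfies \eqref{qv} with $\Psi=\Psi_2$, and
may be used to compute $v_2(0,x)$.

\smallskip
\emph{The comparison.} Let $\tau$ be any finite stopping time of $Z_2$. Then
$T(\tau)$ is a stopping time of $Z_1$, because $\{\tau<r\}\in\F(T(r))$ and so
\[
\{T(\tau)<s\}=\bigcup_{r\in\mathbb Q_+}\{\tau<r\}\cap\{T(r)<s\}\in\F(s).
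\]
Hence \eqref{v} and \eqref{slow} yield
\[
v_1(0,x)\le\E\big[c\,T(\tau)-\langle Z_1\rangle(T(\tau))\big]
\le\E\big[c\tau-\langle Z_2\rangle(\tau)\big].
\]
The infimum over $\tau$ of the last expression is $v_2(0,x)$.
\end{proof}

We now recover Corollary 5.2 of \cite{EKV}.

\begin{corollary}\label{contract}{\bf (Monotonicity in time.)}
For every prior and all $0\le t_1\le t_2$, we have
$v(t_1,\cdot)\le v(t_2,\cdot)$. In particular,
$\mathcal C_{t_2}\subseteq\mathcal C_{t_1}$ and
$\mathcal D_{t_1}\subseteq\mathcal D_{t_2}$.
\end{corollary}

\begin{proof}
The priors $\mu_{t_i,0}$ have variance functions $\Psi(t_i+\cdot\,,\cdot)$ and
value functions $v(t_i+\cdot\,,\cdot)$. Proposition~\ref{decay} orders the
former, and Theorem~\ref{main} then orders the latter. The inclusions follow
since $v\le0$.
\end{proof}

Bayraktar and Wang \cite{BW} have recently developed another approach to
monotonicity in time, which covers observations from general exponential
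families. It uses an association inequality to show that the posterior
transition kernels of a given prior decrease in convex order and preserve
convexity, properties which can then be carried through the Bellman recursion.

\begin{remark}
(Regularity.) The proof of Theorem~\ref{main} requires no bound on the growth of
$\Psi_i$, and no information on its behavior near the endpoints of $\I_i$. It
does exploit the local Lipschitz continuity of $\Psi_2$ in time. Every variance
function has this property, but the argument is no substitute for \cite{JT} when
the coefficients are rough.
\end{remark}

\subsection{An explicit clock: two Gaussian distributions}

Let $\mu_i$ be Gaussian with variance $1/k_i$, where $0<k_1<k_2$. Then
$\Psi_i(t,x)=1/(k_i+t)$, and \eqref{ode} reads $A'=(k_2+A)^2/(k_1+s)^2$.
Separation of variables gives
\[
T(r)=\frac{k_1^2\,r}{k_2^2+(k_2-k_1)\,r},\qquad \zeta=\frac{k_1^2}{k_2-k_1}.
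\]
The solution of \eqref{ode} can therefore explode, and the proof has to allow
for this. By the finite time $\zeta$, the first statistician has reproduced the
entire trajectory of her colleague's estimate.

\end{document}
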